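\documentclass[preprint,aps,amsfonts,amsmath,amssymb]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\E}{{\cal E}}
\newcommand{\T}{{\cal T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the static charged fluids that can surround a magnetized mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all pointwise transformations that endow every axisymmetric
magnetostatic solution of the Einstein--Maxwell equations with a static charged
fluid of the Polanco--Letelier--Ujevic type. Apart from the Majumdar--Papapetrou
case, they form locally a single explicit family, labelled by a constant $\lambda$
and a quadratic polynomial. The procedure of Cabrera-Munguia and Manko is a
one--parameter subfamily, and it gives negative energy density far from any massive
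dipole. We find exactly which members give a nonnegative density for all seeds, and
which satisfy the dominant energy condition for all seeds. The members with
$\lambda=1$ require no spatial symmetry and preserve regular horizons. A limiting
case is solved by two arbitrary harmonic functions. It yields static disk--halo
systems with any mass $M$, charge $0<|Q|<M$ and nonzero magnetic moment that obey
the energy conditions everywhere.
\end{abstract}

\maketitle

\section{Introduction}

A charged magnetic dipole carries a circulating Poynting flux, and so it normally
drags inertial frames \cite{Bon91}. Polanco, Letelier and Ujevic \cite{PLU} kept
such a system static by immersing the Gutsunaev--Manko dipole \cite{GMa} in a
pressureless charged fluid whose heat flux cancels the Poynting flux.
Cabrera-Munguia and Manko \cite{CM} then showed that the construction does not
depend on the seed. Let
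\be
ds^2=f^{-1}h-f\,dt^2,\qquad h=e^{2\gamma}(d\rho^2+dz^2)+\rho^2d\varphi^2
\label{weyl}
\ee
be a magnetostatic solution, with the scalar magnetic potential $\chi$ defined by
\be
A_{\varphi,\rho}=\rho f^{-1}\chi_{,z},\qquad A_{\varphi,z}=-\rho f^{-1}\chi_{,\rho}.
\label{dual}
\ee
Their result is that
\be
\tilde f=f,\quad \tilde\gamma=(1-\Phi_0^2)\gamma,\quad
\tilde\chi=(1-\Phi_0^2)^{1/2}\chi,\quad \tilde A_t=\Phi_0f^{1/2}
\label{old}
\ee
is a charged fluid solution for any constant $0<|\Phi_0|<1$.

The formulas (\ref{old}) rely on axial symmetry. As we shall see, they also make the
Schwarzschild horizon singular, and they give a negative energy density far from
every massive dipole. The purpose of this paper is to find all procedures of this
kind and to identify those that are free of these defects. The general procedure is
the following.

Choose a constant $\lambda\ne0$ and a real polynomial
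$p(\zeta)=c_0+c_1\zeta+c_2\zeta^2$, and put
\bea
&&v=f^{1/2},\qquad \zeta_\pm=\chi\pm v,\qquad p_\pm=p(\zeta_\pm),\nonumber\\
&&N=c_0+c_1\chi+c_2(\chi^2-f),\qquad D=c_1^2-4c_0c_2 .
\label{defs}
\eea
In the {\it admissible region}
\be
0<\lambda p_+p_-<N^2
\label{adm}
\ee
the new solution is given by
\bea
&&\tilde f=\frac{f}{\lambda p_+p_-},\qquad \tilde\gamma=\lambda\gamma,\qquad
\tilde\chi=\frac12\int\!\left(\frac{d\zeta_+}{p_+}+\frac{d\zeta_-}{p_-}\right),
\nonumber\\
&&\tilde A_t=\pm\int\!\left(1-\frac{\lambda}{1+\lambda D\tilde f}\right)^{1/2}
d\tilde f^{1/2}.
\label{new}
\eea
One recovers (\ref{old}) with $\lambda=1-\Phi_0^2$ and the constant polynomial
$p=\lambda^{-1/2}$. The overall factor of $p$ only normalizes $\tilde f$, which
leaves three essential parameters. We prove five statements.

\begin{itemize}
\item[(A)] The functions (\ref{new}) solve the charged fluid equations for every
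axisymmetric magnetostatic seed. For $\lambda=1$ the three--metric $h$ is unchanged,
and the seed need not have any spatial symmetry.

\item[(B)] There are no other procedures. Wherever a pointwise transformation of
$(f,\chi)$ that is valid for all axisymmetric seeds produces matter, it is locally
either (\ref{new}) or the Majumdar--Papapetrou construction, which has no magnetic
field.

\item[(C)] The comoving energy density is nonnegative for all seeds if and only if
$\lambda\ge1$ or $\lambda<0$. The null, weak, strong and dominant energy conditions
hold for all seeds if and only if $\lambda<0$. Far from a massive dipole, they all
hold when $\lambda>1$, and they all fail for (\ref{old}).

\item[(D)] For $\lambda=1$, a regular nondegenerate horizon on which $p(\chi)\ne0$
remains a regular nondegenerate horizon.

\item[(E)] The limiting case $1/\lambda=0$ is a class of solutions built from two
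arbitrary harmonic functions, and it always satisfies the energy conditions. It
contains asymptotically flat solutions with any mass $M$, any charge $0<|Q|<M$ and
any nonzero magnetic moment, whose only singularity is a thin disk that satisfies
the energy conditions too.
\end{itemize}

The closest earlier results are those of \cite{PLU,CM}. That the electric potential
of a static charged dust is a function of $g_{tt}$ is classical \cite{Das,DR} (see
\cite{LZ} for a review and \cite{BZ} for rotating fluids), and it was also derived
in \cite{PLU}. We use the potential space of Neugebauer and Kramer \cite{NK,SKM},
whose isometries include the Harrison transformation \cite{Har}. The idea of
compensating a constant rescaling of the potential metric by a rescaling of $\gamma$
underlies Bonnor's map \cite{Bon66} and its dilatonic versions \cite{GGK}. The method
of \cite{SDD} charges or magnetizes a fluid that is already present in the seed,
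whereas here the fluid is created. Disk--halo solutions obeying the energy conditions
were given in \cite{GGQ}. They depend on a single harmonic function, so their
electric and magnetic fields are parallel and there is no Poynting flux to cancel.

Statement (A) is proved in Sec.~II, (B) in Sec.~III, and (C) and (D) in Sec.~IV.
In Sec.~V we apply (\ref{new}) to Bonnor's dipole and prove (E).

\section{Reduction of the charged fluid problem to a system for two potentials}

We first write the field equations without assuming any spatial symmetry. With the
abbreviations $V=\tilde f^{1/2}$, $A=\tilde A_t$ and $y=\tilde\chi$, the metric and
the Maxwell field are
\be
d\tilde s^2=V^{-2}\tilde h-V^2dt^2,\qquad
\tilde F=dA\wedge dt+V^{-2}{*dy}.
\label{ansatz}
\ee
The operations $*$, $\nabla$ and $\Delta$, as well as scalar and vector products,
refer to the three--metric $\tilde h$. The fluid of \cite{PLU} is at rest,
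$u=V^{-1}\partial_t$, and has
\be
T^{\mu\nu}=\eps u^\mu u^\nu+q^\mu u^\nu+u^\mu q^\nu,\qquad J^\mu=\sigma u^\mu,
\qquad q^\mu u_\mu=0 .
\label{fluid}
\ee
(The pressure is shown to vanish in \cite{PLU}.)

In an orthonormal frame of the static observers, $E=\nabla A$ and $B=\nabla y$, and
the Ricci tensor is
\[
R_{00}=V\Delta V-(\nabla V)^2,\qquad R_{0i}=0,\qquad
R_{ij}=V^2R_{ij}(\tilde h)-2\nabla_iV\nabla_jV+\delta_{ij}R_{00}.
\]
Einstein's equations require $R_{00}=E^2+B^2+4\pi\eps$,
$R_{ij}=\delta_{ij}R_{00}-2E_iE_j-2B_iB_j$, and a vanishing total energy flux.
Together with Maxwell's equations, this gives the complete system
\bea
\T^V&\equiv&\Delta V-V^{-1}[(\nabla V)^2+(\nabla A)^2+(\nabla y)^2]=4\pi\eps/V,
\label{E1}\\
\T^A&\equiv&\Delta A-2V^{-1}\nabla V\cdot\nabla A=4\pi\sigma/V,\label{E2}\\
\T^y&\equiv&\Delta y-2V^{-1}\nabla V\cdot\nabla y=0,\label{E3}\\
{\rm Ric}(\tilde h)&=&2V^{-2}(dV^2-dA^2-dy^2),\label{E4}\\
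4\pi q&=&-\nabla A\times\nabla y .\label{E5}
\eea
Equations (\ref{E1}), (\ref{E2}) and (\ref{E5}) define $\eps$, $\sigma$ and $q$.

The vector $\T$ is the harmonic map operator (tension field) of the map $(V,A,y)$
into the potential space with the metric
\be
G=V^{-2}(dV^2-dA^2-dy^2).
\ee
The contracted Bianchi identity for (\ref{E4}) says that $\T$ is $G$--orthogonal to
the first derivatives of this map. This is the equilibrium condition
$\eps\,dV=\sigma\,dA$.

A magnetostatic seed is the case $A=\eps=\sigma=0$. It is therefore a harmonic map
$\psi=(v,\chi)$ into the half--plane $v>0$ with the metric of constant nonzero
curvature
\be
g_0=v^{-2}(dv^2-d\chi^2)=-\frac{4\,d\zeta_+d\zeta_-}{(\zeta_+-\zeta_-)^2},
\label{g0}
\ee
such that ${\rm Ric}(h)=2\psi^*g_0$.

For the Weyl three--metric (\ref{weyl}), the nonzero Ricci components are
\be
R_{\rho\rho}=-\gamma_{,\rho\rho}-\gamma_{,zz}+\frac{\gamma_{,\rho}}{\rho},\quad
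R_{zz}=-\gamma_{,\rho\rho}-\gamma_{,zz}-\frac{\gamma_{,\rho}}{\rho},\quad
R_{\rho z}=\frac{\gamma_{,z}}{\rho},
\label{ric}
\ee
which are linear in $\gamma$. The harmonic map equations contain $\gamma$ only in the
overall factor $e^{-2\gamma}$. Once they are solved, $\gamma$ follows by a quadrature
\cite{SKM}.

Now let $V(x)$ be any positive function of an auxiliary potential $x$ with
$V'^2>1$, and put
\be
W=V',\qquad S=\pm(W^2-1)^{1/2},\qquad A=\int S\,dx .
\label{profile}
\ee
Then $dV^2-dA^2=dx^2$, and $G$ reduces to
\be
g_V=V^{-2}(dx^2-dy^2).
\ee
Suppose that $(x,y)$ is a harmonic map into $g_V$ and that ${\rm Ric}(\tilde h)$ is
twice the pull--back of $g_V$. The harmonic map equations are (\ref{E3}) and
\be
\Delta x=V^{-1}W[(\nabla x)^2+(\nabla y)^2],
\label{xeq}
\ee
so both (\ref{E3}) and (\ref{E4}) hold. Inserting (\ref{xeq}) into (\ref{E1}) and
(\ref{E2}), and using $SS'=WW'$, we obtain a solution of the whole system with
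\bea
&&4\pi\eps=S^2(\nabla y)^2+(1+VV''-V'^2)(\nabla x)^2,\nonumber\\
&&\sigma=\eps\,W/S,\qquad 4\pi q=-S\,\nabla x\times\nabla y .
\label{matter}
\eea

To prove (A), we define $x$ and $y$ on the half--plane by
\be
dx=\frac12\left(\frac{d\zeta_+}{p_+}-\frac{d\zeta_-}{p_-}\right),\qquad
dy=\frac12\left(\frac{d\zeta_+}{p_+}+\frac{d\zeta_-}{p_-}\right),
\label{xy}
\ee
and take $V^2=v^2/(\lambda p_+p_-)$. It follows at once that
\be
V^{-2}(dx^2-dy^2)=\lambda g_0 .
\label{homo}
\ee
We must check that $V$ depends on $x$ alone. The coordinate vectors are
$\partial_x=p_+\partial_+-p_-\partial_-$ and
$\partial_y=p_+\partial_++p_-\partial_-$, where
$\partial_\pm=\partial/\partial\zeta_\pm$. Since $p$ is quadratic,
\be
p_\pm=N+2c_2v^2\pm v\,p'(\chi),\qquad p_+p_-=N^2-Dv^2 .
\label{ident}
\ee
Hence
\bea
\partial_y\ln V&=&\frac{p_+-p_-}{2v}-\frac{p'(\zeta_+)+p'(\zeta_-)}{2}=0,\nonumber\\
\partial_x\ln V&=&\frac{p_++p_-}{2v}-\frac{p'(\zeta_+)-p'(\zeta_-)}{2}=\frac Nv ,
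\nonumber
\eea
and therefore
\be
W^2=\frac{N^2}{\lambda p_+p_-}=\frac1\lambda+DV^2 .
\label{W}
\ee
The condition $W^2>1$ is precisely (\ref{adm}), and $dA=(S/W)\,dV$ is the last
formula in (\ref{new}).

A constant factor in the target metric does not affect the harmonic map equations.
By (\ref{homo}), the seed therefore gives a harmonic map into $g_V$, with respect to
$h$ and also with respect to any other Weyl three--metric. It remains to arrange that
${\rm Ric}(\tilde h)=\lambda\,{\rm Ric}(h)$. By (\ref{ric}), this holds for
$\tilde\gamma=\lambda\gamma$. For $\lambda=1$ it holds with $\tilde h=h$, whatever
$h$ may be. This proves (A).

Differentiating (\ref{W}) gives $V''=DV$. Thus $VV''-V'^2=-1/\lambda$, and the
density of the new solution is
\be
4\pi\eps=(W^2-1)(\nabla y)^2+(1-\lambda^{-1})(\nabla x)^2 .
\label{eps}
\ee
By (\ref{ident}), the values of $p_+$, $p_-$ and $N$ at one point can be prescribed
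freely. For each $\lambda\ne0$, any given point of any seed thus lies in the
admissible region of some polynomial $p$.

\section{Completeness of the procedure}

By a {\it pointwise procedure} we mean a smooth map $\Psi:(v,\chi)\mapsto(V,A,y)$,
defined on a connected open subset $\Omega$ of the half--plane, with the following
property. For every local axisymmetric seed $\psi$ with values in $\Omega$, the
functions $\Psi\circ\psi$ of $(\rho,z)$ solve (\ref{E1})--(\ref{E5}) for some
$\tilde\gamma$, $\eps$, $\sigma$ and $q$. We say that $\Psi$ {\it produces matter}
at a point of $\Omega$ if $(\eps,\sigma)\neq(0,0)$ there for at least one seed.

The precise form of (B) is that, near such a point, one of two alternatives holds.
Either $\Psi$ is given by (\ref{new}), up to additive constants in $\tilde A_t$,
$\tilde\chi$ and $\tilde\gamma$, or
\be
y={\rm const},\qquad dA^2=dV^2,\qquad {\rm Ric}(\tilde h)=0 .
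\label{MP}
\ee
The second alternative is the Majumdar--Papapetrou dust \cite{Das,DR}.

Let $H=\nabla d\Psi$ be the Hessian of $\Psi$ with respect to the Levi-Civita
connections of $g_0$ and $G$. It is a symmetric bilinear form on $\Omega$ with
components $H^V$, $H^A$, $H^y$. Because the seed is harmonic, the chain rule for
tension fields \cite{ES} gives
\be
\T=e^{-2\tilde\gamma}\,[H(w_1,w_1)+H(w_2,w_2)],\qquad
w_1=\psi_{,\rho},\quad w_2=\psi_{,z}.
\label{chain}
\ee
The seed equations are analytic and can be solved for $\psi_{,\rho\rho}$. By the
Cauchy--Kovalevskaya theorem, the value of $\psi$ and the vectors $w_1$, $w_2$ can
therefore be chosen arbitrarily at a point with $\rho>0$.

Equation (\ref{E3}) now gives $H^y=0$, and $\Psi$ produces matter exactly where
$H\ne0$. The Bianchi identity gives
\[
G\big(H(w_1,w_1)+H(w_2,w_2),\,d\Psi\,w_2\big)=0
\]
for all $w_1$ and $w_2$. The part linear in $w_2$ must vanish separately. Hence all
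values of $H$ are orthogonal to the image of $d\Psi$, and so
\[
(\nabla_w\Psi^*G)(w_1,w_2)=G\big(H(w,w_1),d\Psi\,w_2\big)
+G\big(d\Psi\,w_1,H(w,w_2)\big)=0 .
\]

A parallel tensor is annihilated by the curvature operator. For $g_0$ this operator
is a nonzero boost generator with eigenvectors $\partial_\pm$. The components of
$\Psi^*G$ along $d\zeta_+^2$ and $d\zeta_-^2$ therefore vanish, and
\be
\Psi^*G=\lambda g_0,\qquad \lambda={\rm const}.
\label{pull}
\ee
Equations (\ref{E4}) and (\ref{ric}) then give
$\tilde\gamma=\lambda\gamma+{\rm const}$. In particular, a procedure can leave the
three--metric of every seed unchanged only if $\lambda=1$.

Suppose first that $\lambda\ne0$, and work near a point where $H\ne0$. Here $\Psi$ is
an immersion onto a Lorentzian surface, whose normal line is spanned by the values of
$H$. Since $H^y=0$, the normal is orthogonal to the Killing vector $\partial_y$ of
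$G$, which is thus tangent to the surface. Hence $\partial_y=d\Psi(K)$, where $K$ is
a Killing vector of $g_0$.

The Killing vectors of (\ref{g0}) are $K=p(\zeta_+)\partial_++p(\zeta_-)\partial_-$
with $p$ of degree at most two. Indeed, these generate simultaneous M\"obius
transformations of $\zeta_\pm$, and they already span the maximal number of three
dimensions. Computing the norm of $K$ and its dual one--form from both sides of
(\ref{pull}), we get
\[
V^{-2}=\frac{\lambda p_+p_-}{v^2},\qquad
V^{-2}dy=\frac{\lambda}{2v^2}\,(p_-d\zeta_++p_+d\zeta_-).
\]
These are the formulas (\ref{new}) for $\tilde f$ and $\tilde\chi$. Comparison of
(\ref{pull}) with (\ref{homo}) then yields $dA^2=(W^2-1)\,dx^2$, with $W$ given by
(\ref{W}). In particular, $W^2\ge1$.

Equality is impossible. If $W^2=1$ at a point and $D\ne0$, then
$d(W^2)=2DVW\,dx\ne0$ there, and $W^2<1$ somewhere nearby. If $W^2=1$ at a point and
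$D=0$, then $W^2\equiv1$ and $A$ is constant. The surface $A={\rm const}$ is totally
geodesic, being the fixed set of a reflection, and so $H=0$. Both conclusions are
contradictions. Thus (\ref{adm}) holds, and $dA=S\,dx$, as required.

Suppose next that $\lambda=0$. The image of $d\Psi$ is then totally null, so it has
dimension at most one, and the one--form $\omega=V^{-2}dy$ on $\Omega$ is closed.
Moreover,
\[
0=H^y_{ab}=\nabla_a\nabla_by-2V^{-1}V_{,(a}\,y_{,b)}=V^2\,\nabla_{(a}\omega_{b)},
\]
where the derivatives now refer to $g_0$. So $\omega$ is parallel, and it vanishes
because $g_0$ has nonzero curvature. Then (\ref{pull}) and (\ref{E4}) reduce to
(\ref{MP}). This completes the proof of (B).

\section{Energy conditions and horizons}

For the tensor (\ref{fluid}), each of the null, weak, strong and dominant energy
conditions is equivalent to
\be
\eps\ge2|q| .
\label{EC}
\ee
To see this, take a causal vector $u+w$ with $w$ spatial and $|w|\le1$. The energy
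density along it is $\eps-2q\cdot w$, and the energy current is
$(\eps-q\cdot w)u+q$. The expression entering the strong condition is
$\frac12\eps(1+w^2)-2q\cdot w$. Under (\ref{EC}) both scalars are nonnegative and the
current is future causal. Conversely, the null condition with $w$ parallel to $q$
gives (\ref{EC}). The Maxwell tensor satisfies all four conditions by itself.

From (\ref{matter}) we obtain the identity
\bea
4\pi(\eps-2|q|)&=&\big(|S||\nabla y|-|\nabla x|\big)^2
+2|S|\big(|\nabla x||\nabla y|-|\nabla x\times\nabla y|\big)\nonumber\\
&&+\,(VV''-V'^2)(\nabla x)^2 .
\label{sq}
\eea
The first two terms are nonnegative. Hence {\it all the energy conditions hold
whenever $\ln V$ is a convex function of $x$}.

For the procedure (\ref{new}), the last term equals $-(\nabla x)^2/\lambda$, so
$\lambda<0$ is sufficient. It is also necessary. As in Sec.~III, the gradients at one
point can be prescribed by the choice of the seed, and taking $\nabla x\perp\nabla y$
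with $|\nabla x|=|S||\nabla y|\ne0$ removes the first two terms. In the same way,
(\ref{eps}) shows that $\eps\ge0$ for all seeds exactly when $1-\lambda^{-1}\ge0$.

Consider now a massive dipole seed,
\[
v=1-M/r+O(r^{-2}),\qquad \chi=O(r^{-2}),\qquad \gamma=O(r^{-2}),
\]
where $r^2=\rho^2+z^2$, $M\neq0$, and the expansions may be differentiated. Take
$\lambda>0$, $c_1=0$, $c_0+c_2=\lambda^{-1/2}$ and $W_\infty\equiv c_0-c_2>1$. The
far zone is then admissible, and $\tilde f\to1$. By (\ref{ident}), the formulas
(\ref{xy}) read
\be
dx=\frac{(N+2c_2f)\,dv-v\,p'(\chi)\,d\chi}{p_+p_-},\qquad
dy=\frac{(N+2c_2f)\,d\chi-v\,p'(\chi)\,dv}{p_+p_-}.
\label{xy2}
\ee
Thus $dx=\lambda^{1/2}dv+O(r^{-3})$ and $dy=\lambda^{1/2}d\chi+O(r^{-4})$. The new
solution has no magnetic charge. Its mass, electric charge and magnetic moment are
\be
\tilde M=\lambda^{1/2}W_\infty M,\qquad
\tilde Q=\pm\lambda^{1/2}(W_\infty^2-1)^{1/2}M,\qquad
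\tilde\mu=\lambda^{1/2}\mu ,
\label{charges}
\ee
and its fluid behaves as
\be
4\pi\eps=(\lambda-1)M^2r^{-4}+O(r^{-5}),\qquad |q|=O(r^{-5}).
\ee
For $\lambda>1$, inequality (\ref{EC}) holds at all sufficiently large $r$. For
(\ref{old}) we have instead $4\pi\eps\simeq-\Phi_0^2M^2r^{-4}$. The electric field
contributes only $\Phi_0^2M^2/(8\pi r^4)$ to the energy density, so even the total
density is negative. This completes the proof of (C).

The members with $\lambda<0$ have two limitations. By (\ref{W}), $\tilde f$ is bounded
away from zero in their admissible region, so they describe no horizons. Also, $p(1)$
and $p(-1)$ must have opposite signs if infinity is admissible, so a massive seed
without magnetic charge acquires one. The solutions of Sec.~V\,B satisfy the energy
conditions with no magnetic charge.

We turn to (D). Let $\lambda=1$, which by (\ref{adm}) and (\ref{ident}) requires
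$D>0$. Then
\be
\tilde f=f/\Lambda,\qquad \Lambda=p_+p_-=N^2-Df,\qquad
\tilde A_t=\pm(D^{-1}+\tilde f)^{1/2},\qquad
4\pi\eps=D\tilde f\,(\nabla\tilde\chi)^2 .
\label{one}
\ee
Suppose that the seed metric $g$ and field $F$ extend smoothly across a connected
nondegenerate Killing horizon of $\partial_t$, and write $\xi=-f\,dt$ for the smooth
Killing one--form. On the horizon $f$ has a simple zero. The potential $\chi$ is
smooth there and takes a constant value $\chi_0$ \cite{Car}. Assume
$p(\chi_0)\ne0$, and put $\Lambda_0=p(\chi_0)^2$. Since $\Lambda$ is a polynomial in
$f$ and $\chi$, the quotient $(\Lambda-\Lambda_0)/f$ is smooth.

Taking $\Lambda_0t$ as the time coordinate of the new solution, we find
\be
\tilde g=\Lambda g+\frac{\Lambda^2-\Lambda_0^2}{\Lambda f}\,\xi\otimes\xi,\qquad
\det\tilde g=\Lambda^2\Lambda_0^2\det g .
\ee
This metric is smooth and nondegenerate across the horizon. Since
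$\tilde g(\partial_t,\cdot)=(\Lambda_0^2/\Lambda)\,\xi$, the Killing vector is still
normal to the horizon, and its norm still has a simple zero there.

By (\ref{one}), the electric part of $\tilde F$ is a combination, with smooth
coefficients, of $df\wedge dt=-d\xi$ and $f\,d\Lambda\wedge dt=-d\Lambda\wedge\xi$.
By (\ref{xy2}), the magnetic part is
\be
\tilde f^{-1}{*d\tilde\chi}=(N+2c_2f)\,F-\tfrac12\,p'(\chi)\,f^{-1}{*df},
\ee
and $f^{-1}{*df}$ is, up to sign, the spacetime Hodge dual of $d\xi$ with respect to
$g$. Therefore $\tilde F$ is smooth. The field equations then show that $T^{\mu\nu}$
and $J^\mu$ are smooth as well, which proves (D).

By contrast, apply (\ref{old}) to the Schwarzschild solution. Both $v$ and $e^\gamma$
vanish linearly in $\rho$ at the horizon, away from its poles. By (\ref{eps}), the
scalar curvature $R=8\pi\eps$ then diverges like $-\rho^{-2\lambda}$.

\section{Two non--trivial examples}

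\subsection{Bonnor's dipole in a fluid of nonnegative density}

A convenient choice for $\lambda=1$ is
\be
p(\zeta)=\frac{1-b^2\zeta^2}{1-b^2},\qquad 0<b<1,\qquad D=\frac{4b^2}{(1-b^2)^2}.
\label{pb}
\ee
Every point with $b(v+|\chi|)<1$ is admissible. So whenever $v+|\chi|$ is bounded, a
sufficiently small $b$ transforms the entire exterior region of the seed.

We take as seed Bonnor's massive magnetic dipole \cite{Bon66}. In coordinates
$(r,\theta)$ defined by $\rho=(r^2-2mr-a^2)^{1/2}\sin\theta$ and
$z=(r-m)\cos\theta$, it reads
\bea
&&\E_\pm\equiv v\pm\chi=1-\frac{2m}{r\mp a\cos\theta},\qquad
A_\varphi=\frac{2mar\sin^2\theta}{\cal P},\qquad
e^{2\gamma}=\frac{{\cal P}^4}{{\cal Q}^4},\nonumber\\
&&{\cal P}=r^2-2mr-a^2\cos^2\theta,\qquad
{\cal Q}=(r-m)^2-(m^2+a^2)\cos^2\theta .
\eea
For $m>0$ and $r>m+(m^2+a^2)^{1/2}$ we have $|\E_\pm|<1$, so every $b$ in (\ref{pb})
is allowed. With $\Pi=(1-b^2\E_+^2)(1-b^2\E_-^2)$, the new solution is
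\bea
&&\tilde f=\frac{(1-b^2)^2(\E_++\E_-)^2}{4\Pi},\qquad \tilde\gamma=\gamma,\qquad
\tilde A_t=\frac{(1-b^2)(1+b^2\E_+\E_-)}{2b\,\Pi^{1/2}},\nonumber\\
&&\tilde\chi=\frac{1-b^2}{2b}\,[{\rm artanh}(b\E_+)-{\rm artanh}(b\E_-)],\nonumber\\
&&\tilde A_\varphi=\frac{2ma\sin^2\theta}{\cal P}
\left(r+\frac{2mb^2}{1-b^2}\right).
\label{bonnor}
\eea

Only $\tilde A_\varphi$ needs comment. Let a hat denote the replacement
$\E_\pm\to1/\E_\pm$. Then (\ref{xy}) gives
\[
(1-b^2)\,\tilde f^{-1}d\tilde\chi=f^{-1}d\chi+b^2\hat f^{-1}d\hat\chi .
\]
For this seed the replacement amounts to $m\to-m$, $r\to r-2m$, which leaves $\rho$,
$z$ and ${\cal P}$ unchanged. By (\ref{dual}),
$(1-b^2)\tilde A_\varphi=A_\varphi+b^2\hat A_\varphi$, and this is the expression
above.

By (\ref{charges}), the solution has mass $2m(1+b^2)/(1-b^2)$, charge $4mb/(1-b^2)$
and magnetic moment $2ma$. Its density (\ref{one}) is nonnegative throughout the
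exterior. It does not satisfy (\ref{EC}) everywhere, because at large distances
$\eps$ falls off as $r^{-6}$, while $|q|$ falls off as $r^{-5}$ off the axis. The
next example satisfies (\ref{EC}) at every point.

\subsection{A charged magnetic dipole obeying the energy conditions everywhere}

Setting $1/\lambda=0$ and $D=k^2$ in (\ref{W}) leads to the profile $V=e^{kx}$, to
which (\ref{profile})--(\ref{matter}) apply directly. With $X=e^{-k(x+y)}$ and
$Y=e^{-k(x-y)}$, the target metric is flat, $g_V=k^{-2}dX\,dY$. The harmonic map
equations thus become two Laplace equations.

Any two positive axisymmetric harmonic functions with $XY<k^2$, where $k>0$,
therefore give the solution
\bea
&&\tilde f=\frac1{XY},\qquad \tilde\chi=\frac1{2k}\ln\frac YX,\qquad
\tilde A_t=\frac{S-\arctan S}{k},\qquad S=\pm\left(\frac{k^2}{XY}-1\right)^{1/2},
\nonumber\\
&&\tilde\gamma_{,\rho}=\frac{\rho}{k^2}(X_{,\rho}Y_{,\rho}-X_{,z}Y_{,z}),\qquad
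\tilde\gamma_{,z}=\frac{\rho}{k^2}(X_{,\rho}Y_{,z}+X_{,z}Y_{,\rho}).
\label{lin}
\eea
Since $\ln V$ is linear in $x$, the identity (\ref{sq}) shows that all these
solutions satisfy (\ref{EC}).

We obtain a global solution by the ``displace, cut and reflect'' method \cite{BLK}.
For $z\ge0$, take
\be
X=1+\frac m{r_1},\qquad Y=1+\frac m{r_2},\qquad
r_i=(\rho^2+z_i^2)^{1/2},\qquad z_i=z+a_i,
\ee
with constants satisfying
\be
0<m\le a_1<a_2,\qquad k^2>(1+m/a_1)(1+m/a_2).
\label{par}
\ee
Then $XY<k^2$ in the whole half--space.

Put $\ell=a_2-a_1$ and $C=(\rho^2+z_1z_2)/(r_1r_2)$, so that
\[
C_{,\rho}=\frac{\ell^2\rho\,(\rho^2-z_1z_2)}{r_1^3r_2^3},\qquad
C_{,z}=\frac{\ell^2\rho^2(z_1+z_2)}{r_1^3r_2^3}.
\]
With these derivatives and $2k\tilde f^{-1}d\tilde\chi=X\,dY-Y\,dX$, the quadratures
(\ref{lin}) and (\ref{dual}) give
\be
\tilde\gamma=-\frac{m^2(1-C)}{k^2\ell^2},\qquad
\tilde A_\varphi=\frac m{2k}\left[\frac{z_2}{r_2}-\frac{z_1}{r_1}
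+\frac{m(1-C)}{\ell}\right].
\label{disk}
\ee
Both functions vanish on the axis, which is therefore regular.

We extend the solution to $z<0$ by replacing $z$ with $|z|$ in $\tilde f$,
$\tilde\gamma$, $\tilde A_t$ and $\tilde A_\varphi$. The lower half is again of the
form (\ref{lin}), with $X$ and $Y$ interchanged. The metric and the four--potential
are continuous on $\mathbb{R}^4$, and they are smooth up to the plane $z=0$ from
either side. The curvature off this plane and the electromagnetic field are bounded.
The plane carries a thin disk with a surface charge and an azimuthal current, but no
magnetic charge.

Let $U=\ln V$. The junction conditions \cite{Isr,BLK} give zero radial stress in the
disk. The surface energy density and the azimuthal pressure are
\be
\Sigma=\frac{e^{U-\tilde\gamma}}{4\pi}\,(2U_{,z}-\tilde\gamma_{,z}),\qquad
P=\frac{e^{U-\tilde\gamma}}{4\pi}\,\tilde\gamma_{,z},
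\ee
where, at $z=0^+$,
\[
U_{,z}=\frac{ma_1}{2Xr_1^3}+\frac{ma_2}{2Yr_2^3},\qquad
\tilde\gamma_{,z}=\frac{m^2\rho^2(a_1+a_2)}{k^2r_1^3r_2^3}.
\]
By (\ref{par}), $r_2\ge m$, and
\[
k^2r_2^3>XYr_2^3=Xr_2^2(r_2+m)\ge2m\rho^2X .
\]
Hence the term with $a_1$ in $U_{,z}$ exceeds the term with $a_1$ in
$\tilde\gamma_{,z}$. The same argument applies to the terms with $a_2$. It follows
that $0\le\tilde\gamma_{,z}<U_{,z}$, and so $0\le P<\Sigma$. The disk thus satisfies
all four energy conditions, as does the surrounding fluid. The Poynting flux is
nonzero at every point off the axis and the disk, since $\nabla X$ and $\nabla Y$ are
not parallel there.

Finally, at large $r=(\rho^2+z^2)^{1/2}$,
\[
\tilde f\simeq1-\frac{2m}r,\qquad
\tilde A_t\simeq{\rm const}\mp\frac{m(k^2-1)^{1/2}}{kr},\qquad
\tilde A_\varphi\simeq\frac{m\ell}{2k}\,\frac{\rho^2}{r^3}.
\]
The solution is asymptotically flat, with
\be
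M=m,\qquad Q=\pm m\,(1-k^{-2})^{1/2},\qquad \mu=\frac{m\ell}{2k}.
\ee
Given $M>|Q|>0$ and $\mu>0$, these relations fix $m$, $k>1$ and $\ell$, and
(\ref{par}) holds for all sufficiently large $a_1$. Negative $\mu$ is obtained by
reversing the magnetic field and the heat flux. This proves (E).

\begin{thebibliography}{99}

\bibitem{Bon91} W.~B.~Bonnor, Phys. Lett. A {\bf 158}, 23 (1991).

\bibitem{PLU} J.~D.~Polanco, P.~S.~Letelier and M.~Ujevic, {\it Static charged fluid
around a massive magnetic dipole}, arXiv:0803.2899.

\bibitem{GMa} Ts.~I.~Gutsunaev and V.~S.~Manko, Phys. Lett. A {\bf 123}, 215 (1987).

\bibitem{CM} I.~Cabrera-Munguia and V.~S.~Manko, {\it On a static charged fluid
around a magnetized mass}, arXiv:0805.3805.

\bibitem{Das} A.~Das, Proc. R. Soc. London A {\bf 267}, 1 (1962).

\bibitem{DR} U.~K.~De and A.~K.~Raychaudhuri, Proc. R. Soc. London A {\bf 303}, 97
(1968).

\bibitem{LZ} J.~P.~S.~Lemos and V.~T.~Zanchin, Phys. Rev. D {\bf 80}, 024010 (2009).

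\bibitem{BZ} M.~L.~W.~Basso and V.~T.~Zanchin, {\it Rotating charged fluids: Theorems
and results for Weyl-type systems}, arXiv:2308.12818.

\bibitem{NK} G.~Neugebauer and D.~Kramer, Ann. Phys. (Leipzig) {\bf 24}, 62 (1969).

\bibitem{SKM} H.~Stephani, D.~Kramer, M.~MacCallum, C.~Hoenselaers and E.~Herlt,
{\it Exact Solutions of Einstein's Field Equations}, 2nd ed. (Cambridge University
Press, Cambridge, 2003).

\bibitem{Har} B.~K.~Harrison, J. Math. Phys. {\bf 9}, 1744 (1968).

\bibitem{Bon66} W.~B.~Bonnor, Z. Phys. {\bf 190}, 444 (1966).

\bibitem{GGK} D.~V.~Gal'tsov, A.~A.~Garc\'\i a and O.~V.~Kechkin, {\it Symmetries of
the stationary Einstein--Maxwell--dilaton theory}, arXiv:hep-th/9504155.

\bibitem{SDD} C.~Stelea, M.-A.~Dariescu and C.~Dariescu, {\it Charging axially
symmetric interior solutions in General Relativity}, arXiv:1810.02235.

\bibitem{GGQ} A.~C.~Guti\'errez-Pi\~neres, G.~A.~Gonz\'alez and H.~Quevedo,
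{\it Conformastatic disk-haloes in Einstein-Maxwell gravity}, arXiv:1211.4941.

\bibitem{ES} J.~Eells and J.~H.~Sampson, Amer. J. Math. {\bf 86}, 109 (1964).

\bibitem{Car} B.~Carter, in {\it Black Holes}, edited by C.~DeWitt and B.~S.~DeWitt
(Gordon and Breach, New York, 1973).

\bibitem{BLK} J.~Bi\v c\'ak, D.~Lynden-Bell and J.~Katz, Phys. Rev. D {\bf 47}, 4334
(1993).

\bibitem{Isr} W.~Israel, Nuovo Cimento B {\bf 44}, 1 (1966); {\bf 48}, 463(E) (1967).

\end{thebibliography}

\end{document}
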